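# A short proof of the (3/2 + ε)-approximation for weighted tree augmentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Traub and Zenklusen gave a deterministic $(3/2+\varepsilon)$-approximation algorithm for weighted tree augmentation. The hard part of their proof is a decomposition theorem, obtained from a structural analysis of a dependency graph on the optimal links. We replace it by a greedy packing whose correctness follows from the pigeonhole principle. We also simplify the dynamic program and the local search. The only result used without proof is the integrality of minimum-cost circulations.

## 1. Introduction

An instance of the *weighted tree augmentation problem* (WTAP) consists of a tree $T=(V,E)$ and a set $L$ of *links*. A link $\ell$ is a pair of distinct vertices and has a weight $w(\ell)>0$. The task is to find a lightest set of links whose addition makes $T$ 2-edge-connected.

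We identify each link with the path in $T$ between its ends. A family of paths *covers* the edges in its union, and it is a *cover* if it covers all of $E$. WTAP then asks for a lightest cover $F\subseteq L$. We assume that a cover exists and write $\mathrm{OPT}$ for the minimum weight.

**Theorem** (Traub and Zenklusen [TZ22]). *For every fixed $\varepsilon>0$, there is a deterministic polynomial-time algorithm that finds a cover of weight at most $(3/2+\varepsilon)\,\mathrm{OPT}$.*

### Previous results and proofs

Frederickson and JáJá [FJ81] gave a 2-approximation. Better ratios followed for trees of bounded radius [CN13] and for bounded weights [Adj19, FGKS18]. For the general problem, Traub and Zenklusen obtained $1+\ln 2+\varepsilon$ [TZ21] and then $3/2+\varepsilon$ [TZ22]; see also the journal version [TZ25]. The best ratio we know of is $1.49$, by a randomized algorithm of Cohen-Addad, Drygala, Klein and Svensson [CDKS26].

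We know of two routes to the ratio $3/2+\varepsilon$.

* **Local search** [TZ22]. This is the simpler route. It imports a dynamic program and a decomposition theorem from [TZ21]. The proof of the decomposition theorem covers each path of the current solution by specially chosen optimal links, and builds a dependency graph from these covers. It shows that this graph is a branching and bounds the overlap within each component in terms of its directed paths. It then labels the arcs and deletes one residue class of labels. Extensions to more general problems also use dependency graphs [RZZ22, TZ23, HZ23].
* **LP rounding** [CDKS26]. This route is randomized. It uses a strong LP in the style of lift-and-project, a reduction to structured fractional solutions, and two rounding algorithms. One of these rests on the odd-cut integrality theorem of [FGKS18].

### What is new

The contribution is a simpler proof of the theorem, along the local search route.

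The main new step is Lemma 1, which replaces the decomposition theorem. We pack the optimal links into bins, from the root downwards, and never let a bin become overloaded at a vertex. A cheap supply of spare links guarantees, by pigeonhole, that some suitable bin always has room. There is no dependency graph, so its structural lemmas and the labelling argument are not needed.

The other two steps also become shorter. The dynamic program treats added and deleted paths alike, which reduces it to one recurrence (Lemma 2). The local search keeps only a set of half-links, with no shadow completion and no shortened witness sets to maintain (Lemma 3).

Several ideas are borrowed. Thin link sets, and optimizing over them by dynamic programming, come from [TZ21]. The potential is that of [TZ22], scaled by 2, which in turn was inspired by [GORZ12]. The disjointness of our "tails" is the observation behind the branching of [CN13]. Our spare links extend Adjiashvili's observation that heavily covered edges are cheap to cover again [Adj19].

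### Notation

Root $T$ at a vertex $r$, and let $n=|E|\ge1$.

* The *top* of a path is its vertex closest to $r$. A path is *vertical* if its top is one of its ends.
* Cutting a link at its top gives one or two vertical paths, its *legs*. Legs of different links count as different objects.
* A family of paths is *$t$-thin* if every vertex lies on at most $t$ of them.
* A vertex is *below* an edge $e$ if $e$ lies on its path to $r$. A path *lies below* $e$ if all its vertices are below $e$.

We will use the following evident fact:

$$\text{a path with a vertex below } e \text{ either contains } e \text{ or lies below } e. \tag{$*$}$$

We also use one textbook theorem [Sch03, Chapter 12]. *In a digraph with nonnegative arc costs and nonnegative integer lower bounds, if some circulation respects the lower bounds, then so does an integral circulation of no greater cost.*

## 2. Packing a cover into thin bins

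**Lemma 1.** *Let $O\subseteq L$ be a cover, let $U$ be a partition of $E$ into vertical paths, and let $k\ge1$ be an integer. There are $(2k+2)$-thin sets $C_1,\dots,C_m\subseteq O$ such that every $u\in U$ is covered by a single $C_i$, and*
$$\sum_i w(C_i)\le \Bigl(1+\frac2k\Bigr)w(O).$$

*Proof.* Let $d(e)\ge1$ be the number of links of $O$ that contain the edge $e$.

**Spares.** We first find a multiset $Z$ of copies of links of $O$, called *spares*, such that $w(Z)\le 2w(O)/k$ and every edge $e$ lies on at least $\lfloor d(e)/k\rfloor$ spares.

Direct each tree edge $e$ away from $r$, with cost $0$ and lower bound $\lfloor d(e)/k\rfloor$. For each leg of each $\ell\in O$, add an arc from its bottom to its top, with cost $w(\ell)$ and lower bound $0$. In any circulation, the flow on $e$ equals the total flow on the arcs of the legs containing $e$. Sending $1/k$ around the cycle of each leg is feasible and costs at most $2w(O)/k$. Take an integral feasible circulation of no greater cost, and put one copy of $\ell$ into $Z$ for each unit of flow on an arc of $\ell$.

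**Tails.** Say that $\ell\in O$ *starts on* $u\in U$ if $u$ contains the edge from the top of $\ell$ to its parent. Every link whose top is not $r$ starts on exactly one path of $U$.

The links that start on $u$ do not cover the highest edge of $u$. Let $e_u$ be the lowest edge of $u$ that they do not cover. Let the *tail* $S_u$ be an inclusion-minimal set of these links that covers the part of $u$ below $e_u$. The tail may be empty. By minimality and $(*)$, all its links lie below $e_u$.

The tail is 2-thin. Indeed, three of its links with a common vertex would all contain the lowest of their three tops, which is a vertex of $u$. Among three subpaths of $u$ with a common vertex, one is contained in the union of the other two. This contradicts minimality.

**Packing.** We put each link of $O$ (an *original*) and each spare into exactly one bin. First, give each original and each spare with top $r$ a new bin of its own. Then process the paths $u\in U$ in order of nondecreasing depth of their tops:

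1. Add the originals in $S_u$ to a bin that has at least $1$ and at most $2k$ links containing $e_u$.
2. Give each remaining original that starts on $u$, and each spare that starts on $u$, a new bin of its own.

Note that no bin ever holds two spares. Two facts hold just before $u$ is processed.

**(a)** *Every original or spare that contains $e_u$ is already packed, and it contains all edges of $u$ above $e_u$.*

By the choice of $e_u$, such a link does not start on $u$. Its top is therefore the top of $u$ or an ancestor of it, which gives the second assertion. It also follows that the link has top $r$ or starts on an earlier path, which gives the first.

**(b)** *Every packed link with a vertex below $e_u$ contains $e_u$.*

Otherwise the link lies below $e_u$, by $(*)$. By $(*)$ again, the path on which it starts either is $u$ or lies below $e_u$. In both cases that path has not yet been processed, a contradiction.

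We now show that step 1 is always possible. Put $d=d(e_u)$. By (a), the number of bins covering $e_u$ is at least
$$\max\{1,\lfloor d/k\rfloor\}>\frac{d}{2k}.$$
These bins share the $d$ originals that contain $e_u$, so one of them holds fewer than $2k$ of these originals. Counting its possible spare, this bin has at most $2k$ links containing $e_u$, as required.

Consider the bin used in step 1. By (a), it covers all of $u$ once $S_u$ is added. By (b), each vertex below $e_u$ was on at most $2k$ of its links beforehand. Since $S_u$ is 2-thin and lies below $e_u$, the bin stays $(2k+2)$-thin.

Let $C_1,\dots,C_m$ be the final bins. Their total weight is $w(O)+w(Z)\le(1+2/k)\,w(O)$. ∎

## 3. Finding a cheapest thin exchange

Suppose we are given $N$ paths in $T$. Each path $P$ is marked *old* or *new* and has an integer cost $c(P)$, possibly negative. A subfamily is an *exchange* if its new paths cover all edges of its old paths. In particular, the empty family is an exchange.

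**Lemma 2.** *For fixed $t$, a cheapest $t$-thin exchange can be found in polynomial time.*

*Proof.* A *state* at a vertex $v$ is a set of at most $t$ of the given paths, all containing $v$. States at $v$ and at a child $v'$ are *compatible* if

* they contain the same paths through the edge $vv'$, and
* these paths include a new one whenever they include an old one.

A $t$-thin exchange $M$ gives states $\{P\in M: v\in P\}$ that are compatible along every edge. Conversely, suppose states are chosen compatibly along every edge. Then each path belongs to the states of all its vertices or of none, so the states arise in this way from a $t$-thin exchange.

Charge each path at its top. The minimum cost of a compatible choice in the subtree of $v$, with state $X$ at $v$, satisfies
$$f(v,X)=\sum_{P\in X\text{ with top }v}c(P)\;+\sum_{v'\text{ child of }v}\ \min_{Y\text{ at }v'\text{ compatible with }X}f(v',Y),$$
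where $\min\emptyset=\infty$. There are at most $(N+1)^t$ states per vertex. We compute $f$ from the leaves upwards and recover an exchange of cost $\min_X f(r,X)$ by backtracking. ∎

## 4. The local search

In this section the weights are positive integers, and $k\ge1$ is a fixed integer. The algorithm maintains a set $A$ of legs that covers $E$. The set $L(A)$ of links with a leg in $A$ is then also a cover.

**Potential and prices.** Each link contributes to a potential $\Phi(A)$, and each leg $a\in A$ has a price $p(a)$, as follows.

| Number of legs of $\ell$ in $A$ | Contribution to $\Phi(A)$ | Price of each such leg |
|:-:|:-:|:-:|
| 0 | $0$ | – |
| 1 | $2w(\ell)$ | $2w(\ell)$ |
| 2 | $3w(\ell)$ | $w(\ell)$ |

The table shows that
$$p(A)=2\,w(L(A)). \tag{1}$$
It also shows that deleting legs of $\ell$ saves at least their total price, while adding legs of $\ell$ costs at most $3w(\ell)$. Hence, for all $D\subseteq A$ and $C\subseteq L$,
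$$\Phi\bigl((A\setminus D)\cup\operatorname{legs}(C)\bigr)\le\Phi(A)-p(D)+3w(C). \tag{2}$$

**Pieces.** Suppose $A$ is an inclusion-minimal cover. Order its legs by nondecreasing depth of their tops, and assign each edge to the first leg that contains it. The edges assigned to a leg $a$ form its *piece*, which is nonempty by minimality.

If an earlier leg contains an edge of $a$, it also contains all higher edges of $a$. So the piece of $a$ is a bottom segment of $a$. The pieces therefore partition $E$ into vertical paths.

**Algorithm.** Given a cover $F_0\subseteq L$, set $A=\operatorname{legs}(F_0)$ and repeat:

1. Delete legs until $A$ is an inclusion-minimal cover. Compute its prices and pieces.
2. Regard each link $\ell\in L$ as a new path of cost $3w(\ell)$, and the piece of each $a\in A$ as an old path of cost $-p(a)$. Find a cheapest $(6k+6)$-thin exchange by Lemma 2. It consists of a set $C\subseteq L$ and the pieces of a set $D\subseteq A$.
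3. If $3w(C)-p(D)<0$, replace $A$ by $(A\setminus D)\cup\operatorname{legs}(C)$. Otherwise, return $L(A)$.

**Lemma 3.** *The algorithm makes at most $3w(F_0)$ replacements and returns a cover of weight at most $\frac32\bigl(1+\frac2k\bigr)\mathrm{OPT}$.*

*Proof.* The set $A$ remains a cover, because the pieces partition $E$ and $C$ covers the pieces of $D$. The potential is a nonnegative integer, initially at most $3w(F_0)$. Step 1 does not increase it, and by (2) every replacement decreases it. This bounds the number of replacements.

Apply Lemma 1 to an optimal cover and the pieces of the final set $A$. Let $D_i\subseteq A$ be the set of legs whose pieces are covered by $C_i$. Then $\bigcup_i D_i=A$, and $C_i$ together with the pieces of $D_i$ is an exchange.

This exchange is $(6k+6)$-thin. Indeed, at most $2k+2$ links of $C_i$ contain a given vertex $v$, and they cover at most $4k+4$ edges at $v$. Each piece of $D_i$ that contains $v$ uses one of these edges, and the pieces are edge-disjoint.

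Since the algorithm stopped, $p(D_i)\le3w(C_i)$ for every $i$. By (1) and Lemma 1,
$$2\,w(L(A))=p(A)\le\sum_i p(D_i)\le3\sum_i w(C_i)\le3\Bigl(1+\frac2k\Bigr)\mathrm{OPT}.\qquad∎$$

## 5. Proof of the theorem

It remains to round the weights in the standard way. Let $k=\lceil8/\varepsilon\rceil$. Let $W$ be the least number such that the links of weight at most $W$ form a cover, so that $0<W\le\mathrm{OPT}$. Let $F_0$ be an inclusion-minimal cover consisting of such links, and let $O$ be an optimal cover. Both are minimal covers, so each has at most $n$ links.

Put $\delta=W/(kn)$ and $w'(\ell)=\lceil w(\ell)/\delta\rceil$. Then
$$w'(F_0)\le kn^2\qquad\text{and}\qquad \delta\,w'(O)\le w(O)+n\delta\le\Bigl(1+\frac1k\Bigr)\mathrm{OPT}.$$

Run the local search from $F_0$ with the weights $w'$. By Lemma 3 it makes at most $3kn^2$ replacements, and by Lemma 2 each iteration takes polynomial time. By Lemma 3, the cover $F$ that it returns satisfies
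$$
\begin{aligned}
w(F)\le\delta\,w'(F)
&\le\frac32\Bigl(1+\frac2k\Bigr)\,\delta\,w'(O)\\
&\le\frac32\Bigl(1+\frac2k\Bigr)\Bigl(1+\frac1k\Bigr)\mathrm{OPT}
\le\Bigl(\frac32+\frac{15}{2k}\Bigr)\mathrm{OPT}
\le\Bigl(\frac32+\varepsilon\Bigr)\mathrm{OPT}.\qquad∎
\end{aligned}
$$
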